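\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\renewcommand{\P}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\lde}{\stackrel{\mathrm{lde}}{\longrightarrow}}
\newcommand{\fin}{\nolinebreak\hspace{\stretch{1}}$\lhd$}

\begin{document}

\title[Equipartition by sampling]{Equipartition on model spaces by sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Austin proved that a locally and doubly empirically convergent sequence of measures on sofic model spaces can be replaced by one with the asymptotic equipartition property, without changing the growth rate of its covering numbers. We give a short proof in which the new measure is the distribution of a random sample, drawn with a cap on the number of points in each cell. Equipartition then holds by construction, and can be made exact when the rate is positive. We also give a direct proof of Austin's refinement, in which the new measures are obtained by conditioning.
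\end{abstract}

\maketitle

\section{Introduction}

Fix a countable group $G$ together with a sofic approximation
\[\Sigma = \big(\s_n:G\to \mathrm{Sym}(V_n)\big)_{n\geq 1}.\]
We use the usual convention that $|V_n|\to\infty$, which is automatic for infinite $G$ and is implicit in~\cite[Section 4]{AEP}. Fix also a \textbf{metric $G$-process} $(\X^G,\mu,S,d)$: thus $(\X,d)$ is a compact metric space, and $\mu$ is a Borel probability measure on $\X^G$ invariant under the shift action $S$.

The sofic entropy of Bowen~\cite{Bowen10} and Kerr and Li~\cite{KerLi} measures how many points of the model space $\X^{V_n}$ resemble $\mu$. Variants studied in~\cite{Bowen11,Add} use probability measures on $\X^{V_n}$ in place of points. In particular, Austin's model-measure sofic entropy is built from sequences of measures that converge to $\mu$ `locally and doubly empirically'. We write $\nu_n\lde\mu$ for this `LDE' convergence, and recall its definition in Section~\ref{sec:defs}.

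\subsection{The equipartition theorem}

Let $\P$ be a finite measurable partition of $\X$, and $\P^{V_n}$ the resulting product partition of $\X^{V_n}$. For $\nu\in\Prob(\X^{V_n})$ and $0<\eps\leq 1$, the \textbf{covering number} $\cov_\eps(\nu;\P^{V_n})$ is the least number of cells of $\P^{V_n}$ whose union has $\nu$-measure greater than $1-\eps$.

Measures $\mu_n\in\Prob(\X^{V_n})$ have the \textbf{asymptotic equipartition property} (\textbf{AEP}) \textbf{rel $\P$ with rate $h$} if, for each $\eta>0$, the cells $C\in\P^{V_n}$ satisfying
\[e^{-(h+\eta)|V_n|}<\mu_n(C)<e^{-(h-\eta)|V_n|}\]
have total $\mu_n$-measure tending to $1$. They have the \textbf{strong AEP} if, for each $\eta>0$, this total equals $1$ for all large $n$. Our subject is the main theorem of~\cite{AEP}.

\vspace{7pt}

\noindent\textbf{Theorem A} (Austin)\textbf{.}\quad \emph{Suppose that $\nu_n\in\Prob(\X^{V_n})$ satisfy
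\begin{itemize}
\item[i)] $\nu_n\lde\mu$, and
\item[ii)] $\displaystyle \lim_{\eps\downarrow 0}\,\limsup_{n\to\infty}\Big|\frac{1}{|V_n|}\log\cov_\eps(\nu_n;\P^{V_n})-h\Big|=0$.
\end{itemize}
Then some sequence $\mu_n\in\Prob(\X^{V_n})$ satisfies (i), (ii) and the AEP rel $\P$ with rate $h$.}

\vspace{7pt}

The idea of our proof is as follows. Draw a point from $\nu_n$, delete its cell, draw a point from what is left, and so on. By the definition of the covering number, at least $\eps$ of the mass is available at each of the first $\cov_\eps(\nu_n;\P^{V_n})$ draws. So any two of these draws have joint law at most $\eps^{-2}(\nu_n\times\nu_n)$. But LDE convergence is a condition on pairs of points alone (Section~\ref{sec:crit}), and it therefore passes to the uniform measure on the sample. That measure gives equal weight to all the cells it meets.

The details are in Section~\ref{sec:A}, where we allow a few points in each cell so that the same argument covers $h=0$. The outcome, Theorem~\ref{thm:sample}, is stronger than Theorem A: it uses only the lower bound in (ii), and it gives exact equipartition when $h>0$.

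Austin also shows that $\mu_n$ can be taken to be $\nu_n$ conditioned on a set that is not too small~\cite[Theorem 4.1]{AEP}. Section~\ref{sec:cond} gives a short proof of this refinement. It is not needed for Theorem A.

\subsection{Relation to earlier work}

The only earlier proof of Theorem A that we know is the one in~\cite[Sections 3 and 4]{AEP}. It estimates the mass of the cells whose measures lie in a given exponential window, and conditions on them. It then applies a stability theorem for LDE convergence, proved using compactness of $\Prob(\Prob(\X^G))$ and a lemma on barycentres. Finally, it shrinks the window by a diagonal argument. The sampling proof never examines the measures of individual cells under $\nu_n$, and needs neither limits of measures on measures nor a diagonal argument. No result of~\cite{AEP} or~\cite{Add} is assumed below.

Several ingredients have precedents. Recovering local convergence from two independent models is the idea behind~\cite[Theorem 3.1]{AEP}; our identity~\eqref{eq:square} is the calculation made there, applied directly to one centred test function. LDE-convergent measures are built from tuples of good models in the proof of~\cite[Theorem D]{Add}, and, for actions on compact groups, by convolving with uniform measures on separated sets in~\cite{Hayes}. With one point allowed per cell, our way of drawing cells is known in statistics as successive sampling~\cite{Rosen}. Continuing a greedy selection for as long as enough mass remains is familiar from Feinstein's construction of codes~\cite{Fein}. The ranking of cells by measure in Section~\ref{sec:cond} goes back to Shannon~\cite{Shannon}, and also appears in~\cite{AEP}.

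\section{Background on LDE convergence and covering numbers}\label{sec:defs}

For $\bx\in\X^{V_n}$ and $v\in V_n$, let
\[\Pi_v(\bx):=(x_{\s_n^g(v)})_{g\in G}\in\X^G.\]
The \textbf{empirical distribution} of a pair $\bx,\by\in\X^{V_n}$ is
\[P_{\bx,\by}:=\frac{1}{|V_n|}\sum_{v\in V_n}\delta_{(\Pi_v(\bx),\Pi_v(\by))}\in\Prob(\X^G\times\X^G).\]
Given $\lambda_n\in\Prob(\X^{V_n})$, put $\lambda_{n,v}:=(\Pi_v)_\ast\lambda_n$. Written out in full, the definition in~\cite[Section 2]{AEP} reads as follows.

\begin{dfn}
We have $\lambda_n\lde\mu$ if, for each weak$^\ast$ neighbourhood $U$ of $\mu\times\mu$,
\begin{itemize}
\item[L)] $\lambda_{n,v}\times\lambda_{n,v}\in U$ for all but $o(|V_n|)$ vertices $v\in V_n$, and
\item[E)] $(\lambda_n\times\lambda_n)\{(\bx,\by):\ P_{\bx,\by}\in U\}\to 1$.
\end{itemize}
\end{dfn}

We need one observation about covering numbers. If every cell of positive $\lambda$-measure has measure between $a>0$ and $b$, then
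\begin{equation}\label{eq:count}
(1-\eps)/b\leq\cov_\eps(\lambda;\P^{V_n})\leq 1/a\qquad(0<\eps<1),
\end{equation}
because $k$ cells carry mass at most $kb$, and at most $1/a$ cells carry any mass. So the strong AEP with rate $h$ implies property (ii), with convergence to $h$ for each fixed $\eps\in(0,1)$.

\section{A criterion for LDE convergence}\label{sec:crit}

Choose a metric $\rho\leq 1$ for the weak$^\ast$ topology of $\Prob(\X^G\times\X^G)$. Define the \textbf{defect} of $\lambda\in\Prob(\X^{V_n})$ by
\[D(\lambda):=\iint\rho(P_{\bx,\by},\mu\times\mu)\,\lambda(d\bx)\,\lambda(d\by).\]

\begin{lem}\label{lem:crit}
We have $\lambda_n\lde\mu$ if and only if $D(\lambda_n)\to 0$.
\end{lem}

\begin{proof}
Since $\rho$ is bounded, $D(\lambda_n)\to 0$ is equivalent to (E). It remains to see that (E) implies (L). If $f\in C(\X^G)$ is real and $\int f\,d\mu=0$, then
\begin{equation}\label{eq:square}
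\frac{1}{|V_n|}\sum_{v\in V_n}\Big(\int f\,d\lambda_{n,v}\Big)^2
=\iint\Big(\int f\otimes f\,dP_{\bx,\by}\Big)\,\lambda_n(d\bx)\,\lambda_n(d\by).
\end{equation}
The bracket on the right is uniformly bounded, and by (E) it tends in probability to $(\int f\,d\mu)^2=0$. So both sides tend to $0$. Hence, for each $\delta>0$, we have $|\int f\,d\lambda_{n,v}|<\delta$ for all but $o(|V_n|)$ vertices. Finite intersections of such conditions form a base of neighbourhoods of $\mu$. Since $\theta\mapsto\theta\times\theta$ is weak$^\ast$ continuous, (L) follows.
\end{proof}

\section{Obtaining the AEP by sampling}\label{sec:A}

By~\eqref{eq:count}, the next result contains Theorem A.

\begin{thm}\label{thm:sample}
Suppose that $\nu_n\lde\mu$ and that
\begin{equation}\label{eq:lower}
0\leq h\leq\sup_{0<\eps<1}\,\liminf_{n\to\infty}\frac{1}{|V_n|}\log\cov_\eps(\nu_n;\P^{V_n}).
\end{equation}
Then there are measures $\mu_n\lde\mu$ with the strong AEP rel $\P$ with rate $h$. If $h>0$, each $\mu_n$ can be taken uniform on a set which has at most one point in each cell of $\P^{V_n}$.
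\end{thm}

The construction takes place in a single model space.

\begin{lem}[Sampling with a cap]\label{lem:sample}
Let $\nu\in\Prob(\X^{V_n})$ and $0<\eps\leq 1$, and let $m$ and $N\leq\cov_\eps(\nu;\P^{V_n})$ be positive integers. Then there is $\lambda\in\Prob(\X^{V_n})$, an average of $mN$ point masses, such that
\[D(\lambda)\leq\frac{D(\nu)}{\eps^2}+\frac{1}{mN}\qquad\hbox{and}\qquad\frac{1}{mN}\leq\lambda(C)\leq\frac{1}{N}\]
for every $C\in\P^{V_n}$ with $\lambda(C)>0$.
\end{lem}

\begin{proof}
Let $M:=mN$, and draw $\bx_1,\dots,\bx_M$ in turn as follows. Call a cell \textbf{full} once $m$ draws have landed in it, and make each draw from $\nu$ conditioned on avoiding the full cells. Before any draw, fewer than $N$ cells are full, so their union has measure at most $1-\eps$. Thus each draw is well defined, and its law given the past is at most $\eps^{-1}\nu$. Applying this first to the later of two draws and then to the earlier, we see that $(\bx_i,\bx_j)$ has law at most $\eps^{-2}(\nu\times\nu)$ whenever $i\neq j$.

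Let $\lambda:=M^{-1}\sum_i\delta_{\bx_i}$. Bounding each of the $M$ diagonal terms by $1$ gives
\[\E D(\lambda)=\frac{1}{M^2}\sum_{i,j}\E\,\rho(P_{\bx_i,\bx_j},\mu\times\mu)\leq\frac{D(\nu)}{\eps^2}+\frac{1}{M},\]
so some outcome obeys the bound on $D(\lambda)$. The bounds on $\lambda(C)$ hold because an occupied cell receives between $1$ and $m$ draws.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
Put
\[\eps_n:=\max\{D(\nu_n)^{1/3},1/n\},\qquad N_n:=\min\big\{\cov_{\eps_n}(\nu_n;\P^{V_n}),\lceil e^{h|V_n|}\rceil\big\}.\]
Then $\eps_n\to 0$ by Lemma~\ref{lem:crit}. Covering numbers can only grow as $\eps$ decreases, so~\eqref{eq:lower} gives $N_n=e^{(h+o(1))|V_n|}$.

Let $\mu_n$ be given by Lemma~\ref{lem:sample} for $\nu_n$, $\eps_n$, $N_n$ and $m=|V_n|$. Every cell of positive $\mu_n$-measure has measure between $1/(mN_n)$ and $1/N_n$, which gives the strong AEP with rate $h$. Also
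\[D(\mu_n)\leq\eps_n+\frac{1}{mN_n}\to 0,\]
so $\mu_n\lde\mu$ by Lemma~\ref{lem:crit}. If $h>0$, then $N_n\to\infty$, so the same argument works with $m=1$. This gives the last assertion.
\end{proof}

The proof of Theorem A is now complete.

\begin{rmk}
The Shannon entropy $\mathrm{H}_{\mu_n}(\P^{V_n})$ lies between $\log N_n$ and $\log(mN_n)$, so it equals $(h+o(1))|V_n|$. A lower bound on covering numbers for just one value of $\eps$ therefore yields LDE-convergent measures with that much Shannon entropy. This is the consequence of Theorem A on which the entropy formulae of~\cite{AEP} rest: see Step 2 in the proof of~\cite[Proposition 5.1]{AEP}. \fin
\end{rmk}

\section{Obtaining the AEP by conditioning}\label{sec:cond}

Lemma~\ref{lem:crit} also leads quickly to the refinement in~\cite[Theorem 4.1]{AEP}. Here we use both the upper and the lower bound in (ii).

\begin{thm}[Austin]\label{thm:cond}
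Under the hypotheses of Theorem A, there are measurable sets $A_n\subseteq\X^{V_n}$ with $\nu_n(A_n)\geq e^{-o(\min\{n,|V_n|\})}$ such that the measures $\nu_n(\,\cdot\,|\,A_n)$ satisfy (i), (ii) and the strong AEP rel $\P$ with rate $h$.
\end{thm}

\begin{proof}
Fix $n$ and $0<\eps<1/3$. List the cells of $\P^{V_n}$ as $C_1,C_2,\dots$ so that their $\nu_n$-measures satisfy $p_1\geq p_2\geq\cdots$. Then $K_n(t):=\cov_t(\nu_n;\P^{V_n})$ is the first index at which the partial sums of this sequence exceed $1-t$. So the indices $i:=K_n(3\eps)$, $j:=K_n(2\eps)$ and $k:=K_n(\eps)$ satisfy $i\leq j\leq k$,
\[p_i+\dots+p_j>\eps\qquad\hbox{and}\qquad p_j+\dots+p_k>\eps.\]
Let $A:=C_i\cup\dots\cup C_j$. The first of these sums shows that $\nu_n(A)>\eps$, and the second that $p_j>\eps/k$. Also $p_i\leq 1/i$. Therefore $\lambda:=\nu_n(\,\cdot\,|\,A)$ satisfies $\lambda\leq\eps^{-1}\nu_n$, and
\begin{equation}\label{eq:slice}
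D(\lambda)\leq\frac{D(\nu_n)}{\eps^2},\qquad\frac{\eps}{K_n(\eps)}\leq\lambda(C)\leq\frac{1}{\eps K_n(3\eps)}\quad\hbox{for all cells }C\subseteq A.
\end{equation}

To choose $\eps$, collect the errors into the quantity
\[R_n(\eps):=\frac{D(\nu_n)}{\eps^2}+\frac{\log(1/\eps)}{\min\{n,|V_n|\}}+\max_{t\in\{\eps,3\eps\}}\Big|\frac{\log K_n(t)}{|V_n|}-h\Big|.\]
Hypotheses (i) and (ii) give
\[\limsup_{n\to\infty}\,\inf_\eps R_n(\eps)\leq\inf_\eps\,\limsup_{n\to\infty}R_n(\eps)=0,\]
so $R_n(\eps_n)\to 0$ for some $\eps_n\in(0,1/3)$. Let $A_n$ be the corresponding sets. The bound $\nu_n(A_n)>\eps_n$ is of the required size. By~\eqref{eq:slice}, the conditional measures have defect tending to $0$ and have the strong AEP with rate $h$. Now Lemma~\ref{lem:crit} gives (i), and~\eqref{eq:count} gives (ii).
\end{proof}

\end{document}
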